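# Positive formulas for skew divided differences: Hecke deformations and infinite Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved that the skew divided difference operators of $S_n$ are positive polynomials in the divided differences of positive roots, and Bärligea extended this to finite Coxeter groups. We prove a single positive formula that goes beyond these results in two directions. It holds for the two-parameter Hecke algebra, so it covers K-theory and Demazure–Lusztig operators. It also holds for infinite Coxeter groups, as a locally finite series in the Nichols algebra and, in affine type, as an absolutely convergent series of actual divided differences. Finally, we show that finite positive expressions exist for all skew divided differences if and only if the group is finite.

## 1. Introduction

### 1.1 Known results

Macdonald [Ma] defined operators $\partial_{w/v}$ by $\partial_w(fg)=\sum_v v(\partial_{w/v}f)\,\partial_vg$. The best positivity results I know of for these operators are the following.

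- Liu [L1] proved Kirillov's conjecture [Ki] that $\partial_{w/v}$ is a nonnegative polynomial in the $\partial_{ij}$, $i<j$, already in the Fomin–Kirillov algebra $\mathcal E_n$ [FK].
- Bärligea [Bä] proved the analogue in the Nichols algebra [Ba] of every finite Coxeter group.
- Liu [L2] proved the analogue for the operators $s_i+\partial_i$ of $S_n$, using a short recurrence.

All three proofs use the longest element, and all three concern cohomology. The later papers [GX] and [ST] prove positivity of a different kind, namely of the values of such operators on Schubert polynomials.

### 1.2 Setting

Let $(W,S)$ be a Coxeter system of finite rank, with geometric representation $V$ and roots $\Phi=\Phi^+\sqcup\Phi^-$ of norm $1$. See [Hu] for standard facts. Put $I(v)=\{\beta>0:v\beta<0\}$. We write $[\,\cdot\,]\in\{0,1\}$ for the truth value of a statement.

A *reflection order* [Dy] is a total order $\prec$ on $\Phi^+$ in which any root that is a positive combination of two distinct positive roots lies between them.

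Fix a commutative ring $K$ and $b,c\in K$. A *Demazure module* is a $KW$-module $N$ with $K$-linear operators $D_\beta$ $(\beta\in\Phi)$ such that
$$wD_\beta w^{-1}=D_{w\beta},\qquad D_\beta+D_{-\beta}=b(s_\beta-1),\qquad D_\beta^2=-bD_\beta. \tag{1}$$
These relations are modelled on the Hecke–Hopf algebras of Berenstein and Kazhdan [BK]. They imply $s_\beta D_\beta+D_\beta s_\beta=b(1-s_\beta)$. It follows that a tensor product of Demazure modules is again one, with $D_\beta$ acting as $D_\beta\otimes1+s_\beta\otimes D_\beta$. We write $D_s=D_{\alpha_s}$.

Let $H$ be the Hecke algebra with basis $(T_v)$ and relations $T_s^2=c-bT_s$. In $\operatorname{End}_K(N)\otimes H$ put $\theta_s=D_s\otimes1+s\otimes T_s$. For a reduced word $w=s_1\cdots s_\ell$, define the *skew operators* $D_{w/v}$ by
$$\theta_{s_1}\cdots\theta_{s_\ell}=\sum_v vD_{w/v}\otimes T_v .$$
For $b=c=0$ and $D_\beta=\partial_\beta=\beta^{-1}(1-s_\beta)$, these are Macdonald's operators.

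Our formula is
$$\boxed{\;D_{w/v}=\sum c^{(\ell(w)-\ell(v)-k)/2}\,(D_{\beta_1}+\varepsilon_1b)\cdots(D_{\beta_k}+\varepsilon_kb).\;}\tag{$\star$}$$
Here $\prec$ is a reflection order having $I(v)$ as an initial segment. The sum is over all $k\ge0$ and all $\beta_1\prec\dots\prec\beta_k$ in $\Phi^+\setminus I(v)$ with $s_{\beta_1}\cdots s_{\beta_k}=v^{-1}w$, and
$$\varepsilon_i=[\,s_{\beta_k}\cdots s_{\beta_{i+1}}\beta_i<0\,].$$
We show in §2 that such orders exist and that the exponent of $c$ is a nonnegative integer. So all coefficients lie in $\mathbb N[b,c]$.

We say that $(\star)$ *holds on* $N$ if it holds for all $v,w$, all reduced words of $w$, and all such orders.

### 1.3 New results

**Theorem 1.** *Let $W$ be finite. Then $(\star)$ holds on every Demazure module for which the $D_{w/v}$ are independent of the reduced word. This includes the following two cases.*

*(a) Let $W$ be a Weyl group with weight lattice $X$, and scale the roots crystallographically. Take $K=\mathbb Z[h]$, $b=1$, $c=h(h+1)$, $N=K[X]$ and $D_\beta=(e^\beta-1)^{-1}(1-s_\beta)$. Here the $D_{w/v}$ are the coefficients of the Leibniz rule*
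$$T_w(fg)=\sum_v v(D_{w/v}f)\,T_vg$$
*for the Demazure–Lusztig operators $T_s=D_s+hs$. The case $h=0$ is K-theory.*

*(b) Let $N$ be the $\mathbb Z[b,c]$-algebra generated by $S_n$ and the $D_\beta$, subject to (1), to $D_sD_t=D_tD_s$ for commuting $s,t\in S$, and to*
$$D_tD_s=(D_s+b)D_{\alpha_s+\alpha_t}+D_{\alpha_s+\alpha_t}D_t\quad\text{for noncommuting } s,t\in S. \tag{2}$$

The algebra in (b) is a homogenized form of the Hecke–Hopf algebra of $S_n$ [BK]. At $b=c=0$ it is $\mathcal E_n\rtimes S_n$. The results of [L1] and [Bä] have $(b,c)=(0,0)$, and that of [L2] has $(b,c)=(0,1)$.

For infinite $W$ we use two modules.

- The *sorting module* $M$ has basis $(m_z)_{z\in W}$, with $wm_z=m_{wz}$ and $D_\beta m_z=b\,[z^{-1}\beta<0]\,(m_{s_\beta z}-m_z)$.
- For $b=0$, let $\mathcal T$ be the free algebra on generators $y_\beta$ $(\beta>0)$. Put $y_{-\beta}=-y_\beta$ and $wy_\beta=y_{w\beta}$. Define $D_\beta$ by $D_\beta y_\gamma=[\gamma=\beta]-[\gamma=-\beta]$ and $D_\beta(fg)=(D_\beta f)g+(s_\beta f)D_\beta g$.

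Over $\mathbb C$, the operators $D_\beta$ on $\mathcal T$ generate the Nichols algebra of $W$, since its defining ideal is the radical of the pairing given by these skew derivations.

**Theorem 2.** *For every Coxeter group $W$, formula $(\star)$ holds on all tensor powers of $M$, for all $b,c$. When $b=0$ it also holds on $\mathcal T$. In both cases only finitely many terms are nonzero on any given vector.*

Now let $W$ be an irreducible affine Weyl group acting on a Euclidean space $E$. The roots are the affine functions with unit gradient that vanish on a reflecting hyperplane. Let $E^\circ\subset E_{\mathbb C}$ be the set where no root vanishes. Let $\mathcal F$ be the algebra of functions $E^\circ\to\mathbb C$ that are bounded on each $W$-orbit.

**Theorem 3.** *For such $W$, with $K=\mathbb C$, $b=0$ and $D_\beta=\partial_\beta$, formula $(\star)$ holds on $\mathcal F$. The series converges absolutely at every point.*

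For example, take type $\tilde A_1$ with $\alpha_s=x$ and $\alpha_t=1-x$. Then
$$\partial_{sts/s}=\partial_{1-x}\partial_x-\partial_x\partial_{x+1}=\sum_{j\ge1}\big(\partial_{x+j}\,\partial_{x+j+1}+\partial_{j+1-x}\,\partial_{j-x}\big).$$
Each monomial on the right sends $x^3$ to $8$, so some growth condition on the functions is needed. The infinite sums themselves cannot be avoided.

**Theorem 4.** *Let $b=c=0$, and let $N$ be $\operatorname{Sym}(V)$ or $\mathcal T$, over $\mathbb R$. Every $D_{w/v}$ is a polynomial with nonnegative coefficients in the $D_\beta$, $\beta>0$, if and only if $W$ is finite. For infinite $W$ there is a counterexample with $\ell(w)-\ell(v)=2$.*

The proof of Theorem 1 deforms the recurrence of [L2]. For infinite groups that recurrence need not terminate. The main work is then to show that the right side of $(\star)$ does not depend on the reflection order.

## 2. Reflection orders

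The material of this section is essentially Dyer's theory of twisted length functions [Dy]. We include proofs.

A *half-system* is a set $C$ with $\Phi=C\sqcup-C$. A root $\gamma\in C$ is a *wall* of $C$ if $s_\gamma C=(C\setminus\{\gamma\})\cup\{-\gamma\}$. For $A\subseteq\Phi^+$ put $C_A=(\Phi^+\setminus A)\cup(-A)$. Thus $C_{I(v)}=v^{-1}\Phi^+$.

**Lemma 5.**

*(a) If $sv>v$, some reflection order has both $I(v)$ and $I(sv)=I(v)\cup\{v^{-1}\alpha_s\}$ as initial segments.*

*(b) For any reflection order and any $\gamma>0$, the root $\gamma$ is a wall of $C_A$, where $A=\{\beta:\beta\prec\gamma\}$.*

*Proof.* (a) Let $f_0\in V^*$ be the sum of the coordinates in the basis of simple roots. Let $f_1(\beta)$ be the sum of the coordinates of $v\beta$ other than the $\alpha_s$-coordinate, and let $f_2,f_3,\dots$ be a basis of $V^*$. Order $\Phi^+$ lexicographically by $(f_1/f_0,f_2/f_0,\dots)$. This is a reflection order. On $\Phi^+$ we have $f_1<0$ exactly on $I(v)$, and $f_1=0$ exactly at $v^{-1}\alpha_s$.

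(b) Let $\Pi$ be a plane containing $\gamma$. Two other positive roots in $\Pi$ lie on opposite sides of $\mathbb R\gamma$ exactly when $\gamma$ is a positive combination of them. This happens exactly when $\gamma$ lies between them in the order. Hence $(C_A\cap\Pi)\setminus\{\gamma\}$ is the set of all roots in one open half-plane bounded by $\mathbb R\gamma$. The reflection $s_\gamma$ preserves this half-plane. ∎

For a half-system $C$, let $\chi_C$ be $1$ on $C$ and $-1$ on $-C$. Put
$$\ell_C(u)=\sum_{\beta\in I(u^{-1})}\chi_C(\beta)=\frac12\sum_{\beta\in\Phi}\chi_C(\beta)\big([\beta\in\Phi^+]-[\beta\in u\Phi^+]\big).$$
The second expression gives $\ell_C(uu')=\ell_C(u)+\ell_{u^{-1}C}(u')$. Writing $\ell_A$ for $\ell_{C_A}$, we obtain
$$\ell_A(u)=\ell(u)-2|I(u^{-1})\cap A|,\qquad \ell_{I(v)}(u)=\ell(vu)-\ell(v). \tag{3}$$
If $\gamma>0$ is a wall of $C$, then $\ell_C(s_\gamma)=1$. Indeed, $\beta\mapsto-s_\gamma\beta$ is an involution of $I(s_\gamma)\setminus\{\gamma\}$ that reverses the sign of $\chi_C$.

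**Lemma 6.** *Let $A$ be an initial segment of a reflection order. Let $\beta_1\prec\dots\prec\beta_k$ lie outside $A$, and put $u=s_{\beta_1}\cdots s_{\beta_k}$. Then $\ell_A(u)=k+2m$, where $m$ is the number of positive roots $\beta\notin A\cup\{\beta_1,\dots,\beta_k\}$ with $\big(\prod_{\beta_i\succ\beta}s_{\beta_i}\big)^{-1}\beta<0$.*

*Proof.* The case $k=0$ is clear. Otherwise let $B=\{\beta:\beta\prec\beta_1\}$. By (3), $\ell_A(u)=\ell_B(u)+2|I(u^{-1})\cap(B\setminus A)|$. By Lemma 5(b), $\ell_B(u)=1+\ell_{B\cup\{\beta_1\}}(s_{\beta_1}u)$. Now induct on $k$. ∎

For an initial segment $A$, let $Y^A_{u,k}$ be the formal sum of $\prod_i(D_{\beta_i}+\varepsilon_ib)$ over the sequences in Lemma 6 with given $u$ and $k$. Put
$$Y^A_u=\sum_k c^{(\ell_A(u)-k)/2}\,Y^A_{u,k},\qquad Y_{w/v}=Y^{I(v)}_{v^{-1}w}.$$
Thus $Y_{w/v}$ is the right side of $(\star)$. Lemma 6 shows that $Y_{w/v}=[w=v]$ whenever $\ell(w)\le\ell(v)$.

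Let $A=\{\beta:\beta\prec\gamma\}$ and $A'=A\cup\{\gamma\}$. Separate the sequences according to whether they begin with $\gamma$. If they do, then $\varepsilon_1=[u^{-1}\gamma>0]$. Using (3), we get
$$Y^A_u=\begin{cases}(D_\gamma+b)\,Y^{A'}_{s_\gamma u}+Y^{A'}_u,&u^{-1}\gamma>0,\\ D_\gamma\, Y^{A'}_{s_\gamma u}+c\,Y^{A'}_u,&u^{-1}\gamma<0.\end{cases}\tag{4}$$

## 3. The recurrence, and the proof of Theorem 1

Consider the following recurrence for operators $Z_{w/v}$ on $N$, where $sv>v$ and $\gamma=v^{-1}\alpha_s$:
$$Z_{w/v}=\begin{cases}(D_\gamma+b)\,Z_{w/sv}+Z_{sw/sv},&sw>w,\\ D_\gamma\, Z_{w/sv}+c\,Z_{sw/sv},&sw<w.\end{cases}\tag{R}$$
If $I(v)$ and $I(sv)$ are both initial segments of the order, then (4) is (R) for $Y$. This is because $(v^{-1}w)^{-1}\gamma=w^{-1}\alpha_s$.

**Proposition 7.**

*(a) If the $D_{w/v}$ are independent of the reduced word, they satisfy (R).*

*(b) Suppose the series $Y_{w/v}$ converge on $N$ in the sense of Theorem 2 or Theorem 3, and their sums are independent of the reflection order. Then $(\star)$ holds on $N$.*

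*Proof.* For a family with $Z_{w/v}=0$ when $\ell(v)>\ell(w)$, put $Z_w=\sum_v vZ_{w/v}\otimes T_v$. Let $sv>v$. The coefficients of $T_v$ and $T_{sv}$ in $\theta_sZ_w$ are, respectively,
$$v\big(D_\gamma Z_{w/v}+cZ_{w/sv}\big)\qquad\text{and}\qquad sv\big(Z_{w/v}-(D_\gamma+b)Z_{w/sv}\big).\tag{5}$$
For the second we used $D_{-\gamma}-bs_\gamma=-(D_\gamma+b)$.

(a) Relations (1) give $\theta_s^2=c-b\theta_s$. So for $Z=D$, the product $\theta_sZ_w$ equals $Z_{sw}$ if $sw>w$, and $cZ_{sw}-bZ_w$ otherwise. Comparing coefficients of $T_{sv}$ gives (R).

(b) By Lemma 5(a) and (4), the family $Z=Y$ satisfies every instance of (R). Let $sw>w$. The first line of (R) says that the second expression in (5) is $svZ_{sw/sv}$. The second line, applied to $sw$, together with $D_\gamma(D_\gamma+b)=0$, gives
$$Z_{sw/v}=D_\gamma Z_{sw/sv}+cZ_{w/sv}=D_\gamma Z_{w/v}+cZ_{w/sv}.$$
Hence $\theta_sZ_w=Z_{sw}$. Since $Z_1=1$, we get $Z_w=\theta_{s_1}\cdots\theta_{s_\ell}$ for every reduced word of $w$. ∎

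*Proof of Theorem 1.* Use downward induction on $\ell(v)$. For the longest element $v=w_0$, both sides of $(\star)$ equal $[w=w_0]$.

Otherwise let $\gamma$ be the first root outside $I(v)$. By Lemma 5(b), $v\gamma$ is a wall of $\Phi^+$, hence a simple root $\alpha_s$. Then $I(sv)$ is also an initial segment. Both sides of $(\star)$ satisfy (R) for this $s$, which completes the induction.

It remains to check independence of the reduced word in the two examples.

(a) With $h=q/(1-q)$, the operator $(1-q)T_s=(1-q)D_s+qs$ is Lusztig's operator [Lu]. So the $T_s$ satisfy the braid relations, and (1) gives $T_s^2=c-bT_s$. Iterating $T_s(fg)=(D_sf)g+(sf)T_sg$ gives the stated Leibniz rule for each reduced word. By triangularity with respect to $W$, the $T_v$ are linearly independent over the fraction field of $K[X]$. So the rule determines $D_{w/v}$.

(b) We check the braid relations for the $\theta_s$. The commuting case is immediate. For noncommuting $s,t$, put $\gamma=\alpha_s+\alpha_t$ and compare coefficients in $\theta_s\theta_t\theta_s$ and $\theta_t\theta_s\theta_t$.

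Those of $T_{sts}$, $T_{st}$ and $T_{ts}$ agree by equivariance. For $T_s$ we need
$$sD_tD_s+D_sD_ts-b\,sD_ts=D_tsD_t.$$
After left multiplication by $s$ and use of (1), this is (2). The case of $T_t$ is symmetric.

For $T_1$ we need $D_sD_tD_s+cD_\gamma=D_tD_sD_t+cD_\gamma$. Multiplying (2) by $D_s$ on the left, or by $D_t$ on the right, shows that both cubic terms equal $D_sD_\gamma D_t$. ∎

## 4. Arbitrary Coxeter groups: proof of Theorem 2

Call $N$ *locally finite* if each vector is killed by $D_\beta$ for all but finitely many $\beta>0$. The modules $M$ and $\mathcal T$ are locally finite, and the property passes to tensor products.

In such a module, fix a vector $n$ and a length $k$. Then only finitely many sequences have $\prod_{i=1}^k(D_{\beta_i}+\varepsilon_ib)\,n\ne0$. To see this, choose $\beta_k,\dots,\beta_1$ in turn. At each step only finitely many roots have $\varepsilon_i=1$, and only finitely many act nontrivially on the current vector.

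Fix $d\ge1$, and put $R=K[t]/(t^d)$ and $N_R=N\otimes R$. A *flat section* is a map $\sigma$ from half-systems to $N_R$ with two properties:

1. There is a finite set $F\subseteq\Phi^+$ such that $\sigma(C)$ depends only on $C\cap F$.
2. $\sigma(C)=(1+tD_\gamma)\,\sigma(s_\gamma C)$ whenever $\gamma>0$ is a wall of $C$.

Let $\Gamma(N)\subseteq N_R$ be the $R$-submodule of values $\sigma(\Phi^-)$ of flat sections. Call $N$ *consistent* if $\Gamma(N)=N_R$ for every $d$.

**Lemma 8.** *If $N$ is locally finite and $M\otimes N$ is consistent, then $(\star)$ holds on $N$.*

*Proof.* Given $n\in N$, choose a flat section with $\sigma(\Phi^-)=m_1\otimes n$. Let $A$ be an initial segment of a reflection order. For each finite $F'\supseteq F$, Lemma 5(b) and telescoping give
$$\sigma(C_A)=\prod_{\beta\in F'\setminus A}(1+tD_\beta)\,(m_1\otimes n),$$
with the factors increasing from left to right. With $\varepsilon=[z^{-1}\beta<0]$, we have
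$$(1+tD_\beta)(m_z\otimes n')=(1-\varepsilon tb)\,m_z\otimes n'+t\,m_{s_\beta z}\otimes(D_\beta+\varepsilon b)n'.$$
Only finitely many sequences of length less than $d$ contribute to the product. For $F'$ large enough, Lemma 6 therefore gives
$$\sigma(C_A)=\sum_u m_u\otimes\sum_{k<d}t^k(1-tb)^{(\ell_A(u)-k)/2}\,Y^A_{u,k}n .$$
The left side does not involve the order. Comparing coefficients of $t^k$ shows, by induction on $k$, that $Y^A_{u,k}n$ is independent of the order for $k<d$. Since $d$ is arbitrary, Proposition 7(b) applies. ∎

The key step is that flat sections can be reflected.

**Lemma 9.** *For $s\in S$, the submodule $\Gamma(N)$ is stable under $G_s=s(1+tD_s)$.*

*Proof.* Write $\alpha=\alpha_s$ and $G=G_s$. From (1) we get $D_{-\alpha}D_\alpha=bsD_\alpha$. Hence
$$G^2=(1+tD_{-\alpha})(1+tD_\alpha)=tb\,G+(1-tb).$$
Given a flat section $\sigma$, define
$$\tilde\sigma(C)=\begin{cases}s\,\sigma(sC),&\alpha\notin C,\\ tb\,\sigma(C)+(1-tb)\,s\,\sigma(sC),&\alpha\in C.\end{cases}$$
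Property 1 is clear.

Let $\gamma\neq\alpha$ be a positive wall of $C$. Then $s\gamma$ is a positive wall of $sC$, so both $\sigma$ and $C\mapsto s\sigma(sC)$ satisfy property 2 at $\gamma$. Since $C$ and $s_\gamma C$ fall under the same case of the definition, $\tilde\sigma$ satisfies it too.

Now let $\alpha$ be a wall of $C$, and put $n=\sigma(sC)$. Then $\sigma(C)=sGn$ and $\tilde\sigma(sC)=Gn$. Therefore
$$\tilde\sigma(C)=s(tb\,G+1-tb)n=sG^2n=(1+tD_\alpha)\tilde\sigma(sC).$$
So $\tilde\sigma$ is flat. Taking $C=s\Phi^-$ in the last paragraph gives $\tilde\sigma(\Phi^-)=G\sigma(\Phi^-)$. ∎

For $b=0$, let $U\subset\mathcal T$ be the submodule spanned by $1$ and the $y_\gamma$.

**Lemma 10.** *If $N$ is consistent, so is $N\otimes M$. If moreover $b=0$, so is $N\otimes U$.*

*Proof.* Let $\sigma$ be a flat section for $N$. Every positive $D_\beta$ kills $m_1$, so $\sigma\otimes m_1$ is flat. Thus the image of $\Gamma(N\otimes M)$ modulo $t$ contains $N\otimes m_1$. This image is $W$-stable by Lemma 9, so it is all of $N\otimes M$. Since $t$ is nilpotent, the first claim follows.

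Now let $b=0$. Then $1+tD_{-\beta}=(1+tD_\beta)^{-1}$, so property 2 also holds for negative walls. Hence $C\mapsto w\sigma(w^{-1}C)$ is flat for every $w\in W$. The section $\sigma\otimes1$ is flat. For $\gamma>0$, put
$$\hat\sigma(C)=\sigma(C)\otimes y_\gamma+t\,[\gamma\in C]\;s_\gamma\sigma(s_\gamma C)\otimes1 .$$
At a positive wall other than $\gamma$, each summand satisfies property 2. If $\gamma$ is a wall of $C$, then
$$(1+tD_\gamma)\hat\sigma(s_\gamma C)=(1+tD_\gamma)\big(\sigma(s_\gamma C)\otimes y_\gamma\big)=\hat\sigma(C).$$
So $\hat\sigma$ is flat, and $\hat\sigma(\Phi^-)=\sigma(\Phi^-)\otimes y_\gamma$. ∎

*Proof of Theorem 2.* The trivial module $K$, with all $D_\beta=0$, is consistent. By Lemma 10, so is every $M^{\otimes r}$, and for $b=0$ so is every $M\otimes U^{\otimes r}$. By Lemma 8, $(\star)$ holds on $M^{\otimes r}$ and on $U^{\otimes r}$. The multiplication maps $U^{\otimes r}\to\mathcal T$ are module maps whose images exhaust $\mathcal T$, so $(\star)$ holds on $\mathcal T$. ∎

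## 5. Affine groups: proof of Theorem 3

The group $W$ acts freely on $E^\circ$. Indeed, an element fixing $p+iq$ fixes $p+\mathbb Rq$ pointwise, and pointwise stabilizers are generated by reflections.

For $x\in E^\circ$, define $\varphi_x:W\to\mathbb R$ by $\varphi_x(s_\beta)=1/|\beta(x)|$, and $\varphi_x=0$ off the reflections. The roots form finitely many progressions $\beta+\kappa\mathbb Z$. So for $p>1$ the norm $\|\varphi_x\|_p$ is finite and constant on $W$-orbits. It is also bounded on each set $\{x:\inf_\beta|\beta(x)|\ge\epsilon\}$ with $\epsilon>0$.

### Paths and convergence

Let $A\subseteq B$ be initial segments of a reflection order, and let $z\in W$. We call the ordered family $(z\beta)_{\beta\in B\setminus A}$ an *arc* from $zC_A$ to $zC_B$. Its *reverse*, from $zC_B$ to $zC_A$, consists of the negated roots in the opposite order.

A *path* is a finite concatenation of arcs and reversed arcs with matching endpoints. By Lemma 5(b), each entry $\beta$ of a path leads from some half-system $C$ to $s_\beta C$.

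For a path $P$, put
$$\omega_P^{k,u}=\sum\partial_{\beta_1}\cdots\partial_{\beta_k},$$
summed over the subsequences of $P$ with $s_{\beta_1}\cdots s_{\beta_k}=u$. In particular $Y^A_{u,k}=\omega_P^{k,u}$ for an arc $P$ from $C_A$ to $\Phi^-$.

For $k\le1$ the sum is finite. For $k\geq 2$, expand
$$\partial_{\beta_1}\cdots\partial_{\beta_k}f=\sum_{J\subseteq\{1,\dots,k\}}\frac{(-1)^{|J|}\,s_Jf}{\gamma_1\cdots\gamma_k},\qquad s_J=\prod_{j\in J}s_{\beta_j},\quad \gamma_i=s_{J\cap[1,i)}\beta_i .\tag{6}$$
For fixed $J$, the reflections $s_{\gamma_i}$ determine the $s_{\beta_i}$. Moreover, $u$ is the product of the $s_{\gamma_i}$ for $i\notin J$ in increasing order, followed by those for $i\in J$ in decreasing order.

Suppose $P$ consists of $\mu$ arcs, so that each reflection occurs at most $\mu$ times. Then the absolute values of all terms of $(\omega_P^{k,u}f)(x)$ sum to at most
$$(2\mu)^k\sup_{Wx}|f|\cdot\varphi_x^{*k}(u)\ \le\ (2\mu)^k\sup_{Wx}|f|\cdot\|\varphi_x\|_p^k,\qquad p=\frac{k}{k-1}.\tag{7}$$
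The last step is Young's inequality for convolution on $W$.

Similarly, for any set $\Omega$ of reflections, the terms with some $s_{\gamma_i}\in\Omega$ contribute at most
$$k(2\mu)^k\sup_{Wx}|f|\cdot\|\varphi_x1_\Omega\|_p\,\|\varphi_x\|_p^{k-1}.\tag{8}$$

Hence $\omega_P^{k,u}$ converges absolutely and preserves $\mathcal F$. The convergence is locally uniform on $E^\circ$ if $\sup_{Wx}|f|$ is locally bounded in $x$. By Proposition 7(b), Theorem 3 now follows from the next statement.

**Proposition 11.** *The operator $\omega_P^{k,u}$ depends on $P$ only through its endpoints.*

*Proof.* We induct on $k$, for all irreducible affine groups at once. The case $k=0$ is trivial. For $k=1$, the signed number of crossings of a hyperplane is determined by the endpoints.

Let $k\ge2$. Let $P,P'$ be paths from $C$ to $C'$, and put $Q=\omega_P^{k,u}-\omega_{P'}^{k,u}$.

**Step 1: $Q$ is a twisted derivation.** We fold paths, as one does with alcove walks. A subsequence $J=(\beta_1,\dots,\beta_j)$ splits $P$ as $P_0\beta_1P_1\cdots\beta_jP_j$. Put $z=s_{\beta_1}\cdots s_{\beta_j}$ and
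$$P_J=(s_{\beta_j}\cdots s_{\beta_1}P_0)\,(s_{\beta_j}\cdots s_{\beta_2}P_1)\cdots P_j .$$
This is a path from $z^{-1}C$ to $C'$ with at most $\mu+j$ arcs. The rule $\partial_\beta(fg)=(\partial_\beta f)g+(s_\beta f)\partial_\beta g$ gives
$$\omega_P^{k,u}(fg)=\sum_{j=0}^k\ \sum_{|J|=j}\big(z\,\omega_{P_J}^{k-j,\,z^{-1}u}f\big)\cdot\big(\partial_{\beta_1}\cdots\partial_{\beta_j}g\big).$$
The regrouping is legitimate. By (7), for each $j$ the terms are dominated by a constant times
$$\sum_z\varphi_x^{*(k-j)}(uz^{-1})\,\varphi_x^{*j}(z)=\varphi_x^{*k}(u).$$

Let $0<j<k$. By induction, the first factor depends only on $z$ and the endpoints. For fixed $z$ the second factors sum to $\omega_P^{j,z}g$, which also depends only on the endpoints. So these terms cancel in $Q$, leaving
$$Q(fg)=Q(f)\,g+(uf)\,Q(g).$$

Let $1_x$ be the indicator function of a point $x$. If $u=1$, then $Q$ is a derivation and kills the idempotent $1_x$. Then $Q(f)1_x=Q(f(x)1_x)=0$ for all $x$, so $Q=0$.

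Assume from now on that $u\ne1$. Symmetry in $f$ and $g$ gives $Q(f)(g-ug)=Q(g)(f-uf)$. Taking $g=1_x$, we obtain
$$Q=a\cdot(1-u),\qquad a(x)=Q(1_x)(x),\qquad |a(x)|\le \mathrm{const}\cdot\|\varphi_x\|_p^k.\tag{9}$$

**Step 2: $a$ is constant on suitable lines.** Let $L=x_0+\mathbb C\xi$, with $x_0\in E^\circ$ and $\xi\neq0$ real. Suppose $u$ fixes no point of $L$. In the coordinate on $L$, the set $L\setminus E^\circ$ is a finite union of arithmetic progressions with real differences.

Let $g=e^{i\lambda}$, where $\lambda$ is a real affine function. Then $\sup_{Wx}|g|$ is locally bounded, and each $\partial_{\beta_1}\cdots\partial_{\beta_k}g$ is entire. The series for $Qg$ converges locally uniformly on $L\cap E^\circ$. By the maximum principle it does so on all of $L$.

At any given point of $L$ we can choose $\lambda$ so that $g-ug\ne0$. Hence $a=Qg/(g-ug)$ extends to an entire function on $L$.

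There are rectangles exhausting $L$ whose boundaries stay a fixed positive distance from $L\setminus E^\circ$. By (9), $a$ is uniformly bounded on these boundaries. By the maximum principle and Liouville's theorem, $a$ is constant on $L$.

**Step 3: reduction to $\tilde A_1$.** Suppose first that $u$ is not a reflection. Its fixed set is empty or has codimension at least $2$. So for generic $\xi$, Step 2 applies and no root is constant on $L$. Then $\|\varphi_{x_0+iy\xi}\|_p\to0$ as $y\to\infty$, and (9) gives $a(x_0)=0$.

Now let $u=s_\gamma$ and $\dim E\ge2$. Let $\Phi_\gamma$ be the set of roots whose hyperplanes are parallel to that of $\gamma$. It is a root system of type $\tilde A_1$. Choose $\xi$ so that the roots constant on $L$ are exactly those of $\Phi_\gamma$. Step 2 applies, because $\gamma$ does not vanish on $L$.

If a monomial has some $\beta_i\notin\Phi_\gamma$, then for the first such $i$ we have $\gamma_i\notin\Phi_\gamma$ in every term of (6). By (8), the total contribution of these monomials to $a(x_0+iy\xi)$ tends to $0$. The contribution of the other monomials does not depend on $y$.

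So $a(x_0)$ is unchanged if we delete all roots outside $\Phi_\gamma$ from $P$ and $P'$. Alcoves and reflection orders restrict to alcoves and reflection orders of $\Phi_\gamma$. The deletion therefore leaves two paths for $\tilde A_1$ with common endpoints.

**Step 4: $W=\tilde A_1$ and $u$ is a reflection.** Conjugating, we may assume that $u$ is simple.

There are two reflection orders. They give two arcs $P_+$ and $P_-$ from $\Phi^+$ to $\Phi^-$, which together form a circle. The points of this circle are the half-systems $\pm\{\beta:\beta(q)>0\}$, where $q$ is an alcove or $\pm\infty$. The group $W$ preserves the circle, and every arc runs along it.

We need two observations.

- Removing an arc followed by its reverse does not change $\omega^{k,u}$. If only finitely many hyperplanes are kept, this follows from $\partial_{-\beta}=-\partial_\beta$ and $\partial_\beta^2=0$. The general case follows by absolute convergence.
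- Adding a common prefix or suffix to $P$ and $P'$ does not change $Q$. Group the subsequences by their entries in the added parts. The groups with at least one such entry cancel by induction.

We may therefore assume that $P$ and $P'$ have the form $\Lambda^mP_+$ with $m\in\mathbb Z$, where $\Lambda$ is $P_-$ followed by the reverse of $P_+$. Since $\Lambda^{m+1}P_+$ agrees with $\Lambda^mP_-$ up to backtracking, $Q$ is an integer multiple of $\omega^{k,u}_{P_-}-\omega^{k,u}_{P_+}$. Both sums are empty by Lemma 6, because $\ell(u)=1<k$. Hence $Q=0$. ∎

## 6. Proof of Theorem 4

Let $b=c=0$. The $D_{w/v}$ are independent of the reduced word. On $\mathcal T$ this follows from Theorem 2. On $\operatorname{Sym}(V)$ it follows from the Leibniz rule and the linear independence of the $\partial_v$, as in Theorem 1(a). So (R) holds, and Theorem 1 settles the finite case. Assume now that $W$ is infinite.

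**Lemma 12.** *There are $J\subset S$ with $W_J$ finite, $r\in S\setminus J$, and a root $\gamma\in\Phi_J$ with $(\alpha_r,\gamma)\le-1$.*

*Proof.* Pass to a minimal infinite standard parabolic subgroup, and take $J$ to be the complement of $r$ in its generating set. This subgroup is irreducible affine or compact hyperbolic [Hu, §§6.8–6.9].

In the affine case, choose $r$ so that $W_J$ fixes a special vertex. Some hyperplane through that vertex is parallel to the hyperplane of $r$. One of its two roots has $(\alpha_r,\gamma)=-1$.

In the hyperbolic case we use the classification. For a path $s_1,\dots,s_n$ in the diagram without chords, the root $s_n\cdots s_2\alpha_1$ has coordinates $c_1=1$ and $c_{i+1}=2\cos(\pi/m_{i,i+1})\,c_i$. Use this root for the path $J$ in the following two cases.

- The diagram is a cycle. For any $r$, we get $(\alpha_r,\gamma)\le-\frac12-\frac12$.
- The diagram is a path whose two end labels are at least $4$. Take $r$ at one end and $s_1$ at the other. Then $(\alpha_r,\gamma)\le-\sqrt2\cos(\pi/4)=-1$.

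The remaining diagrams are $[m,3]$ with $m\ge7$, $[3,5,3]$, $[5,3^{1,1}]$, $[5,3,3,3]$ and $[5,3,3^{1,1}]$. Each arises from $I_2(m)$, $H_3$ or $H_4$ by joining a new node $r$ to one node by an edge with label $3$. We need a root whose coordinate at that node is at least $2$.

For $I_2(m)$, the coordinate $\sin(3\pi/m)/\sin(\pi/m)>2$ occurs.

For $H_3$ and $H_4$, number the nodes along the path with $m_{12}=5$, and let $\tau$ be the golden ratio. In $H_3$ the relevant node is $1$ or $2$, and the root $s_2s_1s_2s_3s_1s_2\alpha_1=(\tau+1,\,2\tau,\,\tau)$ works. In $H_4$, its image under $s_4s_3s_2s_1s_2s_3s_4$ is $(2\tau+1,\,3\tau+1,\,2\tau+1,\,\tau+1)$, which works at every node. ∎

**Lemma 13.** *Let $u\in W$ have infinite order. If a polynomial in the $D_\beta$, $\beta>0$, acts as zero on $N$, then each monomial $D_\beta D_\nu$ with $s_\beta s_\nu=u$ has coefficient zero.*

*Proof.* By homogeneity we may assume the polynomial is quadratic.

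On $\operatorname{Sym}(V)$, expand it in the elements of $W$, which are linearly independent over the fraction field. Only the stated monomials contribute to the coefficient of $u$, and $D_\beta D_\nu$ contributes $1/(\beta\cdot s_\beta\nu)$. The two roots in this denominator belong to the reflections $s_\beta$ and $us_\beta$. The pairs $\{s_\beta,us_\beta\}$ are the edges of a disjoint union of infinite paths. In a nontrivial finite relation, some root would therefore occur in exactly one denominator, which is impossible.

On $\mathcal T$, evaluate on the words $y_\nu y_\beta$ with $s_\beta s_\nu=u$, indexed by $s_\beta$. Only the stated monomials are nonzero on these words. The monomial $D_\beta D_\nu$ is nonzero on exactly two of them, those indexed by $s_\beta$ and $s_\beta u$. The same argument applies. ∎

We now construct the counterexample. Take $J,r,\gamma$ from Lemma 12. Since $(\alpha_r,\gamma)<0$, the root $\gamma$ is positive. Write $\gamma=x\alpha_s$ with $x\in W_J$ and $s\in J$, so that $xs>x$. Put
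$$\alpha=x^{-1}\alpha_r\in\Phi^+\setminus\Phi_J,\qquad\kappa=-2(\alpha,\alpha_s)\ge2,\qquad u=s_\alpha s.$$
The element $u$ has infinite order because $\kappa\ge2$. The element $xu=rxs$ has length $\ell(x)+2$.

By the strong exchange condition, if $\ell(w')=\ell(v')+1$, then $D_{w'/v'}=D_\nu$ when $w'=v's_\nu$ with $\nu>0$, and $D_{w'/v'}=0$ otherwise. Since $r\notin J$, the definition gives
$$D_{xu/x}=x^{-1}D_r\,x\,D_{xs/x}=D_\alpha D_s .$$

Let $v$ be the longest element of $W_J$, so that $I(v)=\Phi_J^+$. Consider the positive roots $\rho=s\alpha$ and $\rho'=ss_\alpha\alpha_s$, which lie outside $\Phi_J$. They satisfy $\kappa\rho=\alpha_s+\rho'$ and $s_\rho s_{\rho'}=u$. In a reflection order with $I(v)$ initial we therefore have $\alpha_s\prec\rho\prec\rho'$. Lemma 6 gives $\ell_{I(v)}(u)\ge2$.

Choose a saturated chain $x=x_0<\dots<x_m=v$ in left weak order, with $I(x_{i+1})=I(x_i)\cup\{\beta_i\}$. By (3), the numbers $\ell_{I(x_i)}(u)$ weakly decrease. They start at $2$ and end at a value at least $2$, so all of them equal $2$. In particular $\ell(vu)=\ell(v)+2$, and $u^{-1}\beta_i>0$ for every $i$.

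The first line of (R) thus applies at each step of the chain, and yields
$$D_{vu/v}=D_\alpha D_s-\sum_{i=0}^{m-1}D_{\beta_i}\,D_{x_iu/x_{i+1}} .$$
Here $D_{x_iu/x_{i+1}}$ equals $D_\nu$ if $s_{\beta_i}u=s_\nu$ for some $\nu>0$, and is $0$ otherwise.

The $\beta_i$ are the distinct elements of $\Phi_J^+\setminus I(x)$. None of them is $\alpha$. One of them is $\alpha_s$, for which $su=s_\rho$. So the monomial $D_sD_\rho$ has coefficient $-1$. By Lemma 13, it has coefficient $-1$ in every polynomial expression for $D_{vu/v}$ in the positive $D_\beta$. This proves Theorem 4. ∎
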